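\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\nn}{\nonumber}
\newcommand{\ep}{\epsilon}

\begin{document}

\begin{center}
{\LARGE\bf Neutrinoless double beta decay\\[2mm] and chiral $SU(3)$ at two loops}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Four $\Delta I=2$ four-quark operators induce a $\pi^-\to\pi^+ee$ vertex that survives in the chiral limit and contributes at leading order to short-distance neutrinoless double beta decay. Their pion matrix elements are related by chiral $SU(3)$ to $K^0$--$\bar K^0$ mixing, so far at one-loop accuracy. We derive the complete relation at next-to-next-to-leading order, for both the ${\bf 8}_L\times{\bf 8}_R$ and the ${\bf 6}_L\times\bar{\bf 6}_R$ operators and with full dependence on $m_\pi$ and $m_K$. The two-loop terms reduce to one-dimensional integrals of elementary functions, and all nonlocal divergences are shown to cancel. At this order the quark-mass dependence of kaon mixing fixes each pion matrix element up to a single Zweig-suppressed constant. We also obtain the two-loop $SU(2)$ formula for lattice extrapolations in closed form.
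\end{abstract}

{\bf Introduction} -- A signal of neutrinoless double beta decay would establish that lepton number is broken and that neutrinos have a Majorana mass~\cite{SV}. If the breaking originates near the TeV scale, it reaches the nucleus through dimension-9 operators. Several of these turn a virtual $\pi^-$ into a $\pi^+$ and two electrons, which gives a leading-order term in the $nn\to pp\,ee$ transition operator~\cite{PRV,master}. Ref.~\cite{review} is a recent review.

Savage obtained one of the required matrix elements from $K^+\to\pi^+\pi^0$~\cite{Savage}. Cirigliano, Dekens, Graesser and Mereghetti~\cite{CDGM} related the four unsuppressed ones to kaon mixing at next-to-leading order (NLO) in the chiral expansion, and estimated higher orders at no more than 10\%. Three direct lattice calculations followed. Refs.~\cite{CalLat,MIT} reach the physical point with one-loop $SU(2)$ formulas. Ref.~\cite{RBC} works at the physical pion mass, with statistical errors of 1--2\%. Its values for these four operators are 30--40\% larger in magnitude than those of Ref.~\cite{CalLat}. They are about twice those of Ref.~\cite{MIT}, a difference it attributes to normalization. The kaon matrix elements are also known at physical masses~\cite{RBCK}.

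The chiral formulas that connect these calculations have remained at one loop~\cite{CDGM,CalLat,BV,Bailey}. Beyond that order, Be\'cirevi\'c and Villadoro~\cite{BV} observed that two-loop graphs drop out of ratios of operators in the same representation, and computed finite-volume effects in one such ratio. B\"uchler~\cite{Buchler} found the leading two-loop divergences for the $\Delta S=1$ octet. To our knowledge, the two-loop graphs have not been computed for the operators considered here.

In this letter we compute the pion and kaon matrix elements completely at next-to-next-to-leading order (NNLO). The results are Eqs.~\eqref{eq:main}--\eqref{eq:Yfin} for three flavors and Eq.~\eqref{eq:su2} for two.

\medskip
{\bf Operator basis and chiral transformation properties} -- We use the basis of Ref.~\cite{CDGM}, with color indices $\alpha,\beta$:
\begin{align}
O_2&=\bar u_R^\alpha d_L^\alpha\;\bar u_R^\beta d_L^\beta\,,&
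O_4&=\bar u_L^\alpha\gamma_\mu d_L^\alpha\;\bar u_R^\beta\gamma^\mu d_R^\beta\,,\nn\\
O_3&=\bar u_R^\alpha d_L^\beta\;\bar u_R^\beta d_L^\alpha\,,&
O_5&=\bar u_L^\alpha\gamma_\mu d_L^\beta\;\bar u_R^\beta\gamma^\mu d_R^\alpha\,.
\end{align}
We set $\sigma=-1$ for $O_{2,3}$, which transform as ${\bf 6}_L\times\bar{\bf 6}_R$, and $\sigma=+1$ for $O_{4,5}$, which transform as ${\bf 8}_L\times{\bf 8}_R$. The remaining operator $O_1=(\bar u_L\gamma_\mu d_L)^2$ starts at $O(p^2)$. Its one-loop matrix element~\cite{CDGM} therefore already has the $O(p^4)$ accuracy sought here.

We work in the isospin limit at zero momentum transfer. Flavors are labeled $(1,2,3)=(u,d,s)$ for $P=\pi$ and $(d,s,u)$ for $P=K$, with quark masses $\hat m_j$ and $\chi={\rm diag}(\chi_j)=2B_0\,{\rm diag}(\hat m_j)$. The lowest-order meson masses are $m_{jk}^2=(\chi_j+\chi_k)/2$ and $m_\eta^2=(4m_K^2-m_\pi^2)/3$. We abbreviate $m^2=m_{12}^2$ and $\delta=(\chi_1-\chi_2)/2$. Physical masses and decay constants are $M_a$ and $F_a$, with $F_\pi\simeq92$~MeV.

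Squared masses and momenta are measured in units of $8\pi^2F_0^2$, and $\ell_j=16\pi^2L_j$. The Euclidean Lagrangian of Ref.~\cite{GL3}, multiplied by $16\pi^2$, is then
\begin{align}
{\cal L}={}&\tfrac12\tr{u\cdot u-\chi_+}-\ell_1\tr{u\cdot u}^2-\ell_2\tr{u_\mu u_\nu}^2-\ell_3\tr{(u\cdot u)^2}+\ell_4\tr{u\cdot u}\tr{\chi_+}\nn\\
&+\ell_5\tr{u\cdot u\,\chi_+}-\ell_6\tr{\chi_+}^2-\ell_7\tr{\chi_-}^2-\ell_8\tr{\chi_+^2}+O(p^6)\,,
\end{align}
up to contact terms. Here $\tr{\cdot}$ is the flavor trace, $U=u^2=e^{i\varphi}$, $u_\mu=-iu^\dagger\partial_\mu Uu^\dagger$ and $\chi_\pm=u^\dagger\chi u^\dagger\pm u\chi^\dagger u$. The flavor-changing quark densities are the off-diagonal entries of
\begin{gather}
{\cal U}=-2\,\partial{\cal L}/\partial\chi^\dagger=U-2\ell_4U_4-2\ell_5U_5+4\ell_6U_6-4\ell_7U_7+4\ell_8U_8+\dots,\label{eq:dens}\\
U_4=U\tr{u\cdot u},\quad U_5=\partial_\mu U\partial_\mu U^\dagger U,\quad U_6=U\tr{\chi_+},\quad U_7=U\tr{\chi_-},\quad U_8=U\chi U.\nn
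\end{gather}
For a matrix $\Phi$ let $\Phi_S=(\Phi+\Phi^\dagger)_{21}/2$ and $\Phi_P=(\Phi-\Phi^\dagger)_{21}/2i$, and define $\Phi\circ\Phi'=\Phi_P\Phi'_P+\sigma\Phi_S\Phi'_S$. The parity-even part of each operator is represented, up to a constant factor, by
\begin{equation}
{\cal U}\circ{\cal U}+\sum_{j=4}^8k_jW_j+O(p^4)\,,\qquad W_j=U\circ U_j\,.\label{eq:op}
\end{equation}
The constants $k_j$ depend on the operator, and $W_7=0$ for $\sigma=+1$.

To see that this basis is complete, let $A=uE_{12}u$, where $E_{12}$ is the matrix unit. Set $A'=A$ for $\sigma=-1$ and $A'=u^\dagger E_{12}u^\dagger$ for $\sigma=+1$. In the first case $\tr{A\Phi A\Phi'}=\tr{A\Phi}\tr{A\Phi'}$, and in the second $AA'=A'A=0$. Since $\chi_{21}=0$, only two parity-even $O(p^2)$ invariants remain besides the $W_j$. Their even parts reduce to
\begin{align}
\tr{Au_\mu}\tr{A'u_\mu}&\to\partial_\mu U\circ\partial_\mu U\to W_5-\tfrac12W_8-\tfrac16W_7\,,\nn\\
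\tr{Au_\mu A'u_\mu}&\to\partial_\mu U\circ\partial_\mu U+(1+\sigma)\big(W_5-\tfrac14W_4\big)\,.\label{eq:red}
\end{align}
The first line uses integration by parts and the field equation $\partial^2U=-U_5+\frac12(U_8-\chi)+\frac16U_7$. The second uses the Cayley--Hamilton identity. For $\sigma=+1$, Eq.~\eqref{eq:op} is a reduction of the basis of Ref.~\cite{CG}.

Loops are computed in $d=4-2\ep$ dimensions. With $Q=q^2$, we normalize the measure so that
\begin{equation}
I_a=\int_q\frac1{Q+m_a^2}=-\frac{m_a^2}{\ep}\Big(\frac{\mu^2}{m_a^2}\Big)^{\ep},\qquad
B_{ab}(Q)=\int_l\frac1{(l^2+m_a^2)((l+q)^2+m_b^2)}\,.
\end{equation}
Subtracting pure poles then gives the scheme of Ref.~\cite{GL3}. We write $I=I_{12}$, and a bar denotes removal of the pole:
\begin{align}
\bar I_a&=I_a+m_a^2/\ep\;\to\;m_a^2\log(m_a^2/\mu^2)\,,\nn\\
\bar B_{ab}&=B_{ab}-1/\ep\;\to\;-1-\int_0^1d\tau\,\log\frac{\tau m_a^2+(1-\tau)m_b^2+\tau(1-\tau)Q}{\mu^2}\,.
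\end{align}
Setting $U\to ue^{i\xi}u$ gives the fluctuation Lagrangian~\cite{GL3}
\begin{equation}
\tfrac12\tr{(\nabla_\mu\xi)^2}+\tfrac18\tr{[u_\mu,\xi]^2}+\tfrac14\tr{\chi_+\xi^2}\,.\label{eq:fluct}
\end{equation}
Each density is finite by itself, so the only new one-loop divergence comes from the line joining the two densities. It equals $-\tr{[u_\mu,A][u_\mu,A']+\chi_+\{\hat A,\hat A'\}}/4\ep$, where hats denote traceless parts. By Eq.~\eqref{eq:red} it is removed by $k_j=k_j^r+\gamma_j/\ep$, with
\begin{equation}
\gamma_4=-\frac{1+\sigma}8,\quad\gamma_5=\frac{5+\sigma}4,\quad\gamma_6=\frac\sigma{18},\quad\gamma_7=-\frac1{12},\quad\gamma_8=-\frac{6+\sigma}{12}\,.\label{eq:gam}
\end{equation}

\medskip
{\bf Determination of $\langle\pi^+|O_{2,3,4,5}|\pi^-\rangle$ at two loops} -- Following Bardeen, Buras and G\'erard~\cite{BBG,BG}, we separate the graphs in which the two densities are not connected. Their sum is $2\langle0|{\cal U}_P|P\rangle^2$. To all orders this is proportional to $G_P^2$, where
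\begin{equation}
G_P=F_PM_P^2/(\hat m_1+\hat m_2)\,.
\end{equation}
Dividing the $P\to\bar P$ matrix element of Eq.~\eqref{eq:op} by this sum defines
\begin{equation}
{\cal B}_P=1+X+\sigma Y+\sum_jk_j\omega_j+{\cal C}\,.\label{eq:B}
\end{equation}
The terms $X$ and $Y$ are the connected parts of ${\cal U}_P^2$ and ${\cal U}_S^2$, and $\omega_j$ comes from $W_j$. The polynomial ${\cal C}$ collects all $O(p^4)$ tree graphs. Charge conjugation makes it symmetric in $\chi_1$ and $\chi_2$, so
\begin{equation}
{\cal C}=C_1m^4+C_2\delta^2+C_3m^2\chi_3+C_4\chi_3^2\,.\label{eq:C}
\end{equation}

Neutral mesons enter through $n_\pm=(\xi_{11}\pm\xi_{22})/\sqrt2=\sum_{a=\pi,\eta}e_a^\pm\xi_a$, where
\begin{equation}
(e^+_\pi,e^+_\eta;e^-_\pi,e^-_\eta)=\big(0,\tfrac1{\sqrt3};1,0\big)\ \ (P=\pi),\qquad
\big(-\tfrac12,-\tfrac1{2\sqrt3};-\tfrac12,\tfrac{\sqrt3}2\big)\ \ (P=K).
\end{equation}
Sums over $a,b$ run over these two states. Sums over $c$ run over $12,13,23$, with $e_c=1,\frac12,\frac12$. We need the combinations
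\begin{gather}
I_\pm=\sum_a(e_a^\pm)^2I_a,\quad I_\times=\sum_ae_a^+e_a^-I_a,\quad I_{\Sigma,\Delta}=\tfrac12(I_{13}\pm I_{23}),\quad N=m^2I_++\delta I_\times,\nn\\
N'=N-\chi_3I_+,\quad J=m_{13}^2I_{13}+m_{23}^2I_{23},\quad\Theta=3m_\pi^2I_\pi+4m_K^2I_K+m_\eta^2I_\eta\,.
\end{gather}

We begin with $X$. Let $V(k,p)$ be the amputated four-point function of ${\cal U}_P$, normalized to unit residues, with two legs on shell at momenta $\pm p$ and two at $\pm k$. Then
\begin{equation}
X=-\frac12\int_k\frac{V(k,p)}{(k^2+M_P^2)^2}\,,
\end{equation}
so $V$ is needed to one loop. With a source for ${\cal U}_P$ and its conjugate only, the classical field is
\begin{equation}
U=\begin{pmatrix}y&i\bar z\\ iz&y\end{pmatrix}\oplus1\,,\qquad y=\sqrt{1-\rho}\,,\qquad\rho=z\bar z\,.
\end{equation}
The only nonzero entries of $u_\mu$ are $v_\mu=(u_\mu)_{21}$ and its conjugate. Eliminating the source with the field equation gives $\chi_+=2\chi+2w\,{\rm diag}(1,1,0)$, with
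\begin{equation}
w=h+(m^2+\partial^2y)/y-m^2\,,\qquad h=v\cdot\bar v=\partial z\cdot\partial\bar z+(\partial y)^2\,.
\end{equation}
In Eq.~\eqref{eq:fluct}, each $\xi_c$ now couples with charge $\pm e_c$ to $\Gamma_\mu=(\bar z\partial_\mu z-z\partial_\mu\bar z)/4i+\dots$. The other interactions are
\begin{equation}
\big(w-\tfrac12h\big)\sum_ce_c|\xi_c|^2+\tfrac12w\,n_+^2+\tfrac12(w-h)\,n_-^2+\tfrac14\big(\bar v^2\xi_{21}^2+v^2\xi_{12}^2\big)\,.\label{eq:int}
\end{equation}
The part of the $O(p^4)$ effective Lagrangian linear in $w$ and $h$ is thus $\alpha w-\beta h$, with
\begin{align}
\alpha&=I+I_\Sigma+\tfrac12(I_++I_-)-16\ell_6\tr\chi-16\ell_8m^2,\nn\\
\beta&=\tfrac12(I+I_\Sigma+I_-)-4\ell_4\tr\chi-4\ell_5m^2=F_0^2/F_P^2-1\,.
\end{align}
Adding the classical Lagrangian $h-2m^2y$ and expanding to fourth order gives
\begin{equation}
(1+\alpha-\beta)\,\partial z\cdot\partial\bar z+(1+\tfrac12\alpha)m^2\rho+\tfrac14(1+2\alpha-\beta)(\partial\rho)^2+\tfrac14(1+\tfrac32\alpha)m^2\rho^2 .
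\end{equation}
Hence $M_P^2=m^2(1-\alpha/2+\beta)$, and these terms contribute just $k^2F_0^2/F_P^2$ to $V$.

The remaining terms are the bubbles made of two interactions, together with
\begin{equation}
-(4\ell_1+2\ell_2+2\ell_3)h^2-2\ell_2v^2\bar v^2+(8\ell_4+4\ell_5)hw-(16\ell_6+8\ell_8)w^2 .
\end{equation}
The poles of the $\ell_j$~\cite{GL3} cancel those of the bubbles, so we may use $\ell_j^r$ and $\bar B$. The $v^2\bar v^2$ terms give $m^2k^2[8\ell_2^r+\frac12\bar B_{PP}(0)]$ in $V$. In the other terms each factor carries one leg $p$ and one leg $k$. With $q=p+k$ and $D=k^2+m^2$, the rules are
\begin{equation}
h\to\tfrac12(D-Q)-m^2,\qquad w\to\tfrac12(D-m^2),\qquad\Gamma_\mu\to\tfrac14(p-k)_\mu\,.
\end{equation}
The $\Gamma\Gamma$ bubble contributes $\frac14\sum_ce_c^2\int_q\bar\Pi_c\,p_T^2/D^2$ to $X$. Here $p_T$ is the part of $p$ transverse to $q$, and the scalar vacuum polarization is
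\begin{equation}
(d-1)\bar\Pi_c=(Q+4m_c^2)\bar B_{cc}+2(d-2)\bar I_c+4m_c^2+\tfrac23Q\,.
\end{equation}
Integration by parts gives $\int_qf\,p_T^2/D^2=\frac{d-1}4\int_qf\,(1/D-1/Q)$ for any $f(Q)$. Using also $\int_kk^2/D^2=\frac d2I$, we obtain
\begin{align}
X={}&-\frac d4\frac{F_0^2}{F_P^2}I(M_P^2)-m^2I\Big[\lambda-\ep\lambda'+\frac d8\bar B_{PP}(0)\Big]
+\frac I4\sum_ce_c^2\Big[m_c^2-\frac{m^2}3+(1-\ep)\bar I_c\Big]+\int_q{\cal A}\,,\label{eq:X}\\
{\cal A}={}&\frac1{16}\sum_ce_c^2\Big[\Big(1+\frac QD\Big)^2+(Q+4m_c^2)\Big(\frac1D-\frac1Q\Big)\Big]\bar B_{cc}\nn\\
&+\frac1{8D^2}\sum_{a,b}\big[(D-m^2)e_a^+e_b^++(Q+m^2)e_a^-e_b^-\big]^2\bar B_{ab}\,,\label{eq:A}
\end{align}
where $\lambda=4\ell_1^r+10\ell_2^r+2\ell_3^r+24\ell_6^r+12\ell_8^r$ and $\lambda'=4\ell_2^r+8\ell_6^r+4\ell_8^r$.

For $Y$ we expand directly in $\varphi$, using $U_S=(-\varphi^2/2+\varphi^4/24)_{21}$. The one-loop value is $I_+/2$. For each cyclic ordering of four mesons, the strong vertex is
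\begin{equation}
-\tfrac14(p_1+p_3)^2+\tfrac1{12}\sum_np_n^2-\tfrac1{24}\sum_{\rm flavor\ lines}\chi_j\,.
\end{equation}
Let $\sum D$ be the sum of the three inverse propagators of a sunset graph. The vertices that occur are
\begin{align}
PP\bar P\bar P:&\quad\tfrac13D-m^2\,,\nn\\
P\bar Pab:&\quad-\tfrac12m^2e_a^+e_b^++\tfrac16e_a^-e_b^-\big[3(Q+m^2)-{\textstyle\sum}D\big]\,,\nn\\
K\bar K\pi\eta:&\quad\big[3Q+4m_K^2-{\textstyle\sum}D\big]/(4\sqrt6)\,,\label{eq:vert}
\end{align}
where $Q$ is the squared momentum of the first pair and the pion in the last line is charged. For $P=K$ there is also a $K\bar K\pi^\pm\pi^0$ vertex. It is odd under exchange of the pion momenta and integrates to zero. The contributions to $Y$ are
\begin{align}
Y_1&=\tfrac12\sum_a(e_a^+)^2Z_aI(M_a^2)\,,\nn\\
Y_2&=\tfrac1{12}I_+(3I_++I_-+4I+4I_\Sigma)\,,\nn\\
Y_3&=-\tfrac1{12}I_+(3I_++I_-+6I+I_\Sigma)-\tfrac1{12}I_\times(2I_\times+I_\Delta)-\tfrac1{24}I_{13}I_{23}\,,\nn\\
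Y_4&=\big(\tfrac16-\tfrac d8\big)II_+\,,\nn\\
Y_5&=\tfrac16I_\times^2+\tfrac12\sum_{a,b}e_a^+e_b^+\int_q\big[m^2e_a^+e_b^+-(Q+m^2)e_a^-e_b^-\big]\frac{B_{ab}}D\,,\nn\\
Y_6&=-\frac{e_\eta^+}{8\sqrt3}\int_q\int_l\frac{3Q+4m_K^2-\sum D}{D_\eta D_{13}D_{23}}\,,\nn\\
Y_7&=8\ell_8N+16\ell_7N'\,.
\end{align}
$Y_1$ is the one-loop graph with a dressed propagator. Its residues are $Z_\pi=F_0^2/F_\pi^2-\frac23I_\pi-\frac13I_K$ and $Z_\eta=F_0^2/F_\eta^2-I_K$, with $F_\eta$ the octet decay constant. $Y_2$ comes from the $\varphi^3$ term in the normalization $\langle0|{\cal U}_P|P\rangle$; the external-leg factors cancel. $Y_3$ is the double contraction of $-(\varphi^2)_{21}(\varphi^4)_{21}/24$. The graphs $Y_{4,5,6}$ contain the three vertices of Eq.~\eqref{eq:vert}, in that order. $Y_7$ comes from the $\ell_j$ in Eq.~\eqref{eq:dens}. Most products cancel in the sum, leaving
\begin{equation}
Y=\frac12\sum_a(e_a^+)^2\frac{F_0^2}{F_a^2}I(M_a^2)-\frac d8II_++E_P+8\ell_8N+16\ell_7N'+\int_q{\cal E}_P\,,\label{eq:Y}
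\end{equation}
where $E_\pi=0$, $E_K=-(I_\pi^2+I_\pi I_K+I_KI_\eta)/16$ and
\begin{align}
{\cal E}_\pi&=\frac{m_\pi^2}{18D}B_{\eta\eta}-\frac{3Q+4m_K^2}{24(D+m_\eta^2-m_\pi^2)}B_{KK}\,,\nn\\
{\cal E}_K&=\frac1D\Big[-\frac Q{32}B_{\pi\pi}+\frac{3Q+4m_K^2}{24}B_{\pi\eta}-\frac{9Q+8m_K^2}{288}B_{\eta\eta}\Big]\,.
\end{align}

The $W_j$ are needed to one loop. Their two-meson terms are multiples of $U_P^2$, whose matrix element is $1-\frac d4I$. Their remaining four-meson terms are contracted once. This gives
\begin{align}
\omega_4&=-\Theta\,,\qquad\omega_5=-m^2I-\tfrac12J-\tfrac12\sum_a\big[(e_a^+)^2+(e_a^-)^2\big]m_a^2I_a\,,\nn\\
\omega_6&=2\tr\chi\big(1-\tfrac d4I+\tfrac\sigma2I_+\big)-\Theta-4m^2I\,,\qquad\omega_7=2(1-\sigma)N'\,,\nn\\
\omega_8&=2m^2-\big(3+\tfrac d2\big)m^2I-J-\tfrac12m^2(I_--I_+)-2N+\sigma(m^2I_++N)\,.\label{eq:om}
\end{align}

It remains to expand integrals of the form $\int_q\kappa\bar B_{ab}$. We replace each kernel $\kappa$ by its average over the directions of $q$, using
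\begin{equation}
\frac1{D+\nu}\to\frac1{Q_\nu}-\frac4d\frac{m^2Q}{Q_\nu^3}+\frac{48}{d(d+2)}\frac{m^4Q^2}{Q_\nu^5}-\dots
\;\overset{d=4}{=}\;\frac2{Q_\nu+\sqrt{Q_\nu^2+4m^2Q}}\,,\label{eq:avg}
\end{equation}
where $Q_\nu=Q+\nu$ and $\nu\ge0$. Applying $-\partial_\nu$ gives the average of $1/D^2$. At large $Q$ we then have $\kappa=\kappa_0+\kappa_1/Q+\kappa_2/Q^2+\dots$, with $\ep$-dependent $\kappa_{1,2}$. The bubble behaves as
\begin{align}
B_{ab}={}&\frac{(1-\ep)\Gamma(1-\ep)^2}{\ep\,\Gamma(1-2\ep)}\Big(\frac{\mu^2}Q\Big)^\ep\Big[\frac1{1-2\ep}+\frac{m_a^2+m_b^2}Q-\frac{2m_a^2m_b^2+\ep(m_a^2+m_b^2)^2}{Q^2}\Big]\nn\\
&+\Big[\frac{I_a}Q\Big(1-\frac{m_b^2-m_a^2+4m_a^2/d}Q\Big)+(a\leftrightarrow b)\Big]+\dots
\end{align}
The radial measure is $dQ\,Q\,(\mu^2/Q)^\ep\sin(\pi\ep)/(\pi\ep)$. Only the $1/Q^2$ term of $\kappa\bar B_{ab}$, integrated over $Q>\mu^2$, produces poles. Its part proportional to $(\mu^2/Q)^\ep$ acquires a factor $1/2\ep$, and the rest acquires $1/\ep$. Therefore
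\begin{equation}
\int_q\kappa\bar B_{ab}={\rm Pf}\!\int_0^\infty\!dQ\,Q\,\kappa\bar B_{ab}\Big|_{d=4}+\frac{r_a\bar I_a+r_b\bar I_b}\ep+\frac t{\ep^2}+O(\ep)\,,
\end{equation}
with
\begin{align}
r_a&=\kappa_1-\kappa_0\big(m_b^2+\tfrac\ep2m_a^2\big)\,,\qquad r_b=r_a|_{a\leftrightarrow b}\,,\nn\\
t&=-\tfrac12\kappa_2(1-\ep-2\ep^2)-\tfrac12\kappa_1(1+\ep)(m_a^2+m_b^2)+\kappa_0\big[(1+\ep^2)m_a^2m_b^2+\tfrac34\ep^2(m_a^4+m_b^4)\big]\,.
\end{align}
The symbol Pf means that one integrates up to $Q=\Lambda$ and keeps the constant term of the large-$\Lambda$ expansion in $\Lambda$ and $\log(\Lambda/\mu^2)$. Writing $f^{(n)}$ for the coefficient of $\ep^n$ in $f$, we define the finite integral
\begin{equation}
\{\kappa\bar B_{ab}\}={\rm Pf}\!\int_0^\infty\!dQ\,Q\,\kappa\bar B_{ab}+r_a^{(1)}\bar I_a+r_b^{(1)}\bar I_b+t^{(2)}\,,\label{eq:fin}
\end{equation}
and extend it linearly to sums. Products of tadpoles are expanded with $I_a=\bar I_a-m_a^2/\ep$.

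\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|ccc|}
\hline\hline
&$\bar I_\pi/\ep$&$\bar I_K/\ep$&$\bar I_\eta/\ep$\\ \hline
$X_\pi$&$-5m_\pi^2/4$&$-m_K^2/4$&$-(2m_K^2+7m_\pi^2)/54$\\
$X_K$&$-(m_K^2+26m_\pi^2)/144$&$-13m_K^2/8$&$(47m_K^2+16m_\pi^2)/432$\\
$Y_\pi$&$(16m_K^2+3m_\pi^2)/72$&$-7m_K^2/36$&$(16m_K^2+41m_\pi^2)/216$\\
$Y_K$&$(6m_K^2-m_\pi^2)/48$&$(3m_K^2+8m_\pi^2)/72$&$(50m_K^2-17m_\pi^2)/432$\\
\hline\hline
\end{tabular}
\caption{\small Coefficients of the nonlocal poles in Eqs.~\eqref{eq:X} and \eqref{eq:Y}. The parts of $\sum_j\gamma_j\omega_j/\ep$ even and odd in $\sigma$ give the same entries with the opposite sign.}
\label{tab}
\end{table}

The nonlocal poles $\bar I_a/\ep$ are collected in Table~\ref{tab}. They include those from the one-loop expansion of $x_a=M_a^2/(8\pi^2F_a^2)$, which up to polynomials reads~\cite{GL3}
\begin{gather}
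x_\pi=m_\pi^2\big(1+\tfrac54\bar I_\pi+\tfrac12\bar I_K-\tfrac1{12}\bar I_\eta\big),\qquad
x_K=m_K^2\big(1+\tfrac38\bar I_\pi+\tfrac34\bar I_K+\tfrac{13}{24}\bar I_\eta\big),\nn\\
x_\eta=m_\eta^2\big(1+2\bar I_K-\tfrac13\bar I_\eta\big)-m_\pi^2\big(\tfrac14\bar I_\pi-\tfrac16\bar I_K-\tfrac1{12}\bar I_\eta\big)\,.\label{eq:x}
\end{gather}
No $O(p^4)$ counterterm can absorb such poles~\cite{Weinberg}. All twelve entries cancel against $\sum_j\gamma_j\omega_j/\ep$, whose coefficients were fixed independently in Eq.~\eqref{eq:gam}. This sum leaves the finite remainder $(-\frac12m^2+\frac\sigma4m_+^2)\bar I$, where $m_+^2=\sum_a(e_a^+)^2m_a^2=(2\tr\chi-3m^2)/9$. The $m_+^2$ term cancels against one from $-\frac d8II_+$. All other poles are polynomial and renormalize the $C_n$.

We arrive at our main result,
\begin{equation}
\boxed{\;\frac{\langle\pi^+|O_i|\pi^-\rangle}{\langle\bar K^0|O_i^{\Delta S=2}|K^0\rangle}=\frac{G_\pi^2}{G_K^2}\,\frac{{\cal B}_\pi}{{\cal B}_K}\,,\qquad
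{\cal B}_P=1+X_P^r+\sigma Y_P^r+\sum_{j=4}^8k_j^r\bar\omega_j+{\cal C}^r+O(p^6)\;}\label{eq:main}
\end{equation}
for $i=2,\dots,5$, where $O_i^{\Delta S=2}$ is $O_i$ with $\bar u\to\bar s$. With $L_a=\log(M_a^2/\mu^2)$,
\begin{align}
X_P^r={}&-x_P\big(L_P+\tfrac12\big)+\{{\cal A}\}+\tfrac12\bar I^2+\big(\tfrac34-\lambda\big)m^2\bar I+\big(\tfrac14-\lambda'\big)m^4\nn\\
&+\tfrac14\sum_ce_c^2\Big[\big(m_c^2-\tfrac13m^2+\bar I_c\big)\bar I+m^2\bar I_c\Big]\,,\label{eq:Xfin}\\
Y_P^r={}&\tfrac12\sum_a(e_a^+)^2x_aL_a+\{\bar{\cal E}_P\}+\bar E_P-\tfrac12\big(\bar I+\tfrac12m^2\big)\bar I_++8\ell_8^r\bar N+16\ell_7^r\bar N'\,.\label{eq:Yfin}
\end{align}
A bar on a composite symbol means $I\to\bar I$, $B\to\bar B$ and $d=4$. The functions $X^r_P$ and $Y^r_P$ are common to all four operators and contain no four-quark couplings. In terms of the kaon bag parameters, normalized as in Ref.~\cite{CDGM},
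\begin{equation}
\langle\pi^+|O_{2,3,4,5}|\pi^-\rangle=2G_\pi^2\,\frac{{\cal B}_\pi}{{\cal B}_K}\times\Big(-\frac5{12}B_2,\ \frac1{12}B_3,\ -\frac13B_5,\ -B_4\Big)\,.
\end{equation}

The first terms of Eqs.~\eqref{eq:Xfin} and \eqref{eq:Yfin} are the one-loop corrections, and they agree with Refs.~\cite{CDGM,BV}. The other terms are NNLO. Two further checks test their finite parts.

First, for $m_\pi=m_K$ one has $X_K=X_\pi$ and $Y_K-Y_\pi=\frac1{16}\int_q(3Q+4m^2)B/D-\frac3{16}I^2$. This vanishes, as $SU(3)$ requires, because the three pair invariants of the sunset add up to $\sum D-4m^2$.

Second, two-flavor chiral symmetry with a heavy kaon requires the $m_\pi^2\log m_\pi^2$ terms of ${\cal B}_K$ to form an overall factor $1+\sigma x_\pi L_\pi/8$, for any $m_s$~\cite{Bailey}. These terms follow from $\bar B_{\pi b}\ni\bar I_\pi/(Q+m_b^2)$, doubled for $b=\pi$. The NNLO parts of $X_K^r$ and $Y_K^r$ then contain, respectively,
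\begin{equation}
\bar I_\pi\big[\tfrac38\big(\bar I_K+\tfrac12m_K^2\big)+\tfrac1{192}\bar I_\eta\big]\,,\qquad-\tfrac18\bar I_\pi\big(\bar I_K+\tfrac12m_K^2\big)\,.
\end{equation}
The term with coefficient $3/8$ cancels the pion logarithm in $x_K$. The other two complete the required factor.

Eq.~\eqref{eq:main} also shows how much of the pion matrix element kaon data can determine. For $P=K$, the nonzero $\bar\omega_j$ are linearly independent modulo quadratic polynomials in $m_\pi^2$ and $m_K^2$. The mass dependence of kaon mixing therefore fixes every $k_j^r$. Since $\chi_3=\chi_1$ for the kaon, it also fixes ${\cal C}^r$ up to a multiple of $(\chi_1-\chi_3)(\chi_2-\chi_3)$. For the pion this polynomial equals $4(m_K^2-m_\pi^2)^2$. Thus exactly one NNLO constant per operator is inaccessible to isospin-symmetric kaon data. It can be taken to be $C_4$, which describes the dependence on a sea quark alone and is suppressed by the Zweig rule.

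The leading $SU(3)$ breaking can be made explicit by setting $m_\pi=0$. The pion kernels are then constant. The two-loop graphs give $\bar I_K^2/8+\bar I_\eta^2/72$ in $X_\pi^r$ and $-\bar I_K^2/8$ in $Y_\pi^r$. The logarithms of the kaon integrals follow from their poles, because a bare two-loop integral scales as $\mu^{4\ep}$. The NNLO part of $(X_\pi^r-X_K^r)+\sigma(Y_\pi^r-Y_K^r)$ is
\begin{align}
x_K^2\Big\{&\Big(-\frac{383}{144}+\frac{47}{432}\sigma\Big)L_K^2+\Big(\lambda+\frac{79}{216}-\frac{19}{36}\log\frac43\Big)L_K\nn\\
&-\sigma\Big(\frac{19}{432}-\frac{17}{54}\log\frac43+\frac{64}3\ell_7^r+\frac{32}9\ell_8^r\Big)L_K+\text{terms without }L_K\Big\}\,.\label{eq:logs}
\end{align}
For $M_K=496$~MeV, $F_K=110$~MeV and $\mu=770$~MeV, the double logarithm is $-0.13$ for $O_{4,5}$ and $-0.14$ for $O_{2,3}$. This term alone exceeds the 10\% allowance of Ref.~\cite{CDGM}. It depends on $\mu$ and may be offset by counterterms, so it indicates the natural size of the NNLO correction but does not predict its value.

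\medskip
{\bf Determination of the two-flavor mass dependence} -- Lattice extrapolations at fixed $m_s$ use the $SU(2)$ expansion~\cite{GL2}. The derivation above applies once the kaon and $\eta$ lines are removed. Then $Y=0$, $W_4=2W_5$, $W_6=2W_8$ and $W_7=0$.

The remaining integral is elementary. Substituting $Q=m^2(1-s)^2/s$ with $0<s<1$, and writing $L=L_\pi$, the kernel of Eq.~\eqref{eq:A} and the bubble become
\begin{equation}
Q\,\kappa\,|dQ|=m^4\frac{(1-s)(3-7s+4s^2-3s^3)}{8s^3}\,ds\,,\qquad\bar B=1-L+\frac{1+s}{1-s}\log s\,.
\end{equation}
The Pf integral is $m^4(\frac{25}{16}L^2-\frac14L+{\rm const})$, and the $r^{(1)}$ terms of Eq.~\eqref{eq:fin} add $-\frac98m^4L$. The other NNLO terms in Eq.~\eqref{eq:Xfin} give $m^4[\frac34L^2+(\frac76-\lambda)L+{\rm const}]$. With $x=x_\pi$, Eqs.~\eqref{eq:om} and \eqref{eq:x} give $\bar\omega_5=-\frac32x^2L$ and $\bar\omega_8=2x-8x^2L$, up to polynomials. For all four operators,
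\begin{equation}
\langle\pi^+|O_i|\pi^-\rangle=\hat g\,G_\pi^2\Big\{1-x\Big(L+\frac12-2\hat k_8\Big)+x^2\Big[\frac{37}{16}L^2-\Big(\frac5{24}+\hat\lambda+\frac32\hat k_5+8\hat k_8\Big)L+\hat C\Big]\Big\}\,.\label{eq:su2}
\end{equation}
Here $\hat g$, $\hat k_{5,8}$ and $\hat C$ are renormalized two-flavor constants that depend on the operator. The combination $\hat\lambda=8\pi^2(2l_1^r+5l_2^r+3l_3^r+3l_4^r)$ contains only the strong couplings of Ref.~\cite{GL2}.

The double logarithm can be checked with one-loop information alone. For two flavors, the derivatives of $\hat\lambda$, $\hat k_5$ and $\hat k_8$ with respect to $\log\mu^2$ are $-\frac{17}8$, $1$ and $-\frac12$. Scale independence then requires the coefficient $\frac12(\frac{17}8-\frac32+4)=\frac{37}{16}$, as found.

At $\mu=770$~MeV this term is about 2\% at the physical point. It is about 9\% at $M_\pi=302$~MeV and $F_\pi=104$~MeV, the lightest point of Ref.~\cite{MIT}.

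\medskip
{\bf Discussion and conclusion} -- We have carried the relation between the $\pi^-\to\pi^+$ and $K^0\to\bar K^0$ matrix elements of $O_{2,\dots,5}$ from one loop to two. The calculation also gives the two-loop mass dependence of the kaon bag parameters $B_{2,\dots,5}\propto{\cal B}_K$, and extends by one order the infinite-volume chiral formulas used for these operators in Refs.~\cite{CalLat,MIT}. Combined with the one-loop result for $O_1$~\cite{CDGM}, it completes the pion matrix elements of all scalar dimension-9 operators through $O(p^4)$.

The improvement is in the order of the chiral expansion. We have not determined the constants $k_j^r$ and $C_n^r$, and so we do not obtain physical-point values more precise than those of Ref.~\cite{RBC}. Fixing the constants requires a fit to lattice data at several quark masses. Eqs.~\eqref{eq:main} and \eqref{eq:su2} allow such a fit to include the two-loop logarithms, which are comparable to or larger than present lattice statistical errors. They also allow the differing pion results to be tested against independent kaon calculations at NNLO.

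\begin{thebibliography}{99}
\bibitem{SV} J.~Schechter and J.~W.~F.~Valle, Phys. Rev. D {\bf 25}, 2951 (1982).
\bibitem{PRV} G.~Pr\'ezeau, M.~Ramsey-Musolf, and P.~Vogel, Phys. Rev. D {\bf 68}, 034016 (2003), hep-ph/0303205.
\bibitem{master} V.~Cirigliano, W.~Dekens, J.~de~Vries, M.~L.~Graesser, and E.~Mereghetti, JHEP {\bf 12}, 097 (2018), 1806.02780.
\bibitem{review} L.~Coraggio, J.~de~Vries, H.~Hergert, E.~Mereghetti, and S.~Pastore (2026), 2612.04528.
\bibitem{Savage} M.~J.~Savage, Phys. Rev. C {\bf 59}, 2293 (1999), nucl-th/9811087.
\bibitem{CDGM} V.~Cirigliano, W.~Dekens, M.~Graesser, and E.~Mereghetti, Phys. Lett. B {\bf 769}, 460 (2017), 1701.01443.
\bibitem{CalLat} A.~Nicholson {\em et al.}, Phys. Rev. Lett. {\bf 121}, 172501 (2018), 1805.02634.
\bibitem{MIT} W.~Detmold, W.~I.~Jay, D.~J.~Murphy, P.~R.~Oare, and P.~E.~Shanahan, Phys. Rev. D {\bf 107}, 094501 (2023), 2208.05322.
\bibitem{RBC} P.~Boyle {\em et al.} (2025), 2508.01900.
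\bibitem{RBCK} P.~A.~Boyle {\em et al.}, Phys. Rev. D {\bf 110}, 034501 (2024), 2404.02297.
\bibitem{BV} D.~Be\'cirevi\'c and G.~Villadoro, Phys. Rev. D {\bf 70}, 094036 (2004), hep-lat/0408029.
\bibitem{Bailey} J.~A.~Bailey, H.-J.~Kim, W.~Lee, and S.~R.~Sharpe, Phys. Rev. D {\bf 85}, 074507 (2012), 1202.1570.
\bibitem{Buchler} M.~B\"uchler, Eur. Phys. J. C {\bf 44}, 111 (2005).
\bibitem{GL3} J.~Gasser and H.~Leutwyler, Nucl. Phys. B {\bf 250}, 465 (1985).
\bibitem{CG} V.~Cirigliano and E.~Golowich, Phys. Lett. B {\bf 475}, 351 (2000), hep-ph/9912513.
\bibitem{BBG} W.~A.~Bardeen, A.~J.~Buras, and J.-M.~G\'erard, Phys. Lett. B {\bf 211}, 343 (1988).
\bibitem{BG} A.~J.~Buras and J.-M.~G\'erard (2018), 1804.02401.
\bibitem{Weinberg} S.~Weinberg, Physica A {\bf 96}, 327 (1979).
\bibitem{GL2} J.~Gasser and H.~Leutwyler, Annals Phys. {\bf 158}, 142 (1984).
\end{thebibliography}

\end{document}
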